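\documentclass[twoside,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ker}{Ker}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Ex}{Example}

\begin{document}

\title[Apparent singularities and reducible monodromy]
{On apparent singularities of Fuchsian equations\\ with reducible monodromy}
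\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A representation of the fundamental group of a punctured Riemann surface is in general not the monodromy of a scalar Fuchsian equation, unless additional (apparent) singular points are allowed. We find how many such points are needed in the worst case. For rank $p$, genus $g$ and $n\ge3$ punctures the answer is $\frac12p(p-1)(2g-2+n)+pg$, for every complex structure.

This number exceeds by $p-1$ the classical bound for irreducible representations. On the sphere it equals $\frac12p(p-1)(n-2)$ and replaces the estimate $\frac12p(p-1)(n+1)+1$ of Vyugin and Gontsov.
\end{abstract}

\maketitle

\section{The inverse monodromy problem for higher order equations}

\subsection{Fuchsian equations and their monodromy}
Let $X$ be a compact Riemann surface of genus $g$. A linear differential equation of order $p$ on $X$ is given in each local coordinate by an expression
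\[
y^{(p)}+b_1y^{(p-1)}+\dots+b_py=0
\]
with meromorphic coefficients, the local equations having the same solutions on the overlaps. The poles of the coefficients are the \emph{singular points}. The equation is \emph{Fuchsian} if the poles of each $b_k$ have order at most $k$. By the theorem of Fuchs, this happens exactly when all solutions have moderate (polynomial) growth in sectors at the singular points.

Fix a set $S\subset X$ of $n$ points and put
\[
U=X\smallsetminus S,\qquad \Gamma=\pi_1(U),\qquad \chi=2g-2+n .
\]
A singular point in $U$ is \emph{apparent} if all solutions are meromorphic at it. If all singular points in $U$ are apparent, the solutions are meromorphic functions on the universal cover $\widetilde U$. The group $\Gamma$ acts on these \emph{multivalued functions} by $(\gamma y)(x)=y(\gamma^{-1}x)$, and the space of solutions becomes a representation of rank $p$, the \emph{monodromy}.

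Conversely, suppose that linearly independent multivalued meromorphic functions $y_1,\dots,y_p$ of moderate growth near $S$ span a $\Gamma$-invariant space. Then they solve the Fuchsian equation $\Wr(y_1,\dots,y_p,y)=0$, where $\Wr$ stands for the Wronskian. A point of $U$ is nonsingular if and only if all $y_k$ are holomorphic at it and $\Wr(y_1,\dots,y_p)$ does not vanish there.

\subsection{Counting of parameters}
Riemann asked for a Fuchsian equation with prescribed singular set $S$ and prescribed monodromy. This is the scalar form of Hilbert's 21st problem \cite{AB}. Poincar\'e \cite{Poi} noticed that there are too few equations. On the sphere with $n\ge3$ they depend on $\binom{p+1}2(n-2)+p$ parameters, whereas the representations depend on $p^2(n-2)+1$. The difference is the value at $g=0$ of
\begin{equation}\label{m0}
m_0=\binom p2\chi+p(g-1)+1 .
\end{equation}
Thus apparent singularities have to be admitted, and the problem is to say how many.

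\begin{Def}
For a finite-dimensional complex representation $V$ of $\Gamma$, we denote by $m(V)$ the least number of apparent singular points in $U$ of a Fuchsian equation with the monodromy $V$. The points are counted without multiplicities.
\end{Def}

\subsection{Irreducible and reducible monodromy}
Ohtsuki \cite{Oh} proved that $m(V)\le m_0$ if $V$ is irreducible and one of the local monodromies is diagonalizable. On the sphere Bolibrukh \cite{Bol} gave a formula for $m(V)$ for every irreducible $V$, from which the same bound follows. For second order equations on Riemann surfaces see also \cite{Yo}.

Irreducibility guarantees that the components of any nonzero section of the associated vector bundle are linearly independent. Without it the bound $m_0$ is false.

\begin{Ex}
Let $p=2$ and $S=\{0,1,\infty\}$, so that $m_0=0$. The Wronskian of $1$ and $x^\alpha(x-1)^\beta$ vanishes at $x=\alpha/(\alpha+\beta)$. For generic $\alpha,\beta$ no equation with this diagonal monodromy is free of apparent singularities. The representations for which such an equation does exist are listed in \cite{Pob}.
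\end{Ex}

For arbitrary representations on the sphere Vyugin and Gontsov \cite{VG} obtained the estimate $m(V)\le\binom p2(n+1)+1$. See \cite{GV2} for a discussion and \cite{GV1} for an extension to irregular singularities. We know of no better general bound. Table~1 compares these results with those proved below.

\begin{table}[ht]
\caption{Upper bounds for $m(V)$, $n\ge3$.}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
Representation & Bound & Source\\ \hline
Irreducible (with the proviso above if $g>0$) & $m_0$ & \cite{Oh,Bol}\\ \hline
Arbitrary, $g=0$ & $m_0+p+3\binom p2$ & \cite{VG}\\ \hline
Only scalar endomorphisms, any $g$ & $m_0+1$ & Theorem~\ref{thm:fine}\\ \hline
Arbitrary, any $g$ & $m_0+p-1$, exact & Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\end{table}

\subsection{Aim of the paper and main results}
We compute the maximum of $m(V)$ over all representations of a given rank.

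\begin{Thm}\label{thm:main}
Let $n\ge3$. Every representation $V$ of rank $p$ satisfies
\begin{equation}\label{main}
m(V)\le \frac{p(p-1)}2\,(2g-2+n)+pg .
\end{equation}
For any $X$, $S$ and $p$, equality holds for some direct sum of $p$ characters.
\end{Thm}

On the sphere with $n\le2$ every representation is realized by an Euler equation, so for the sphere the answer is complete. The upper bound is deduced from a finer estimate. For $s\in S$ let $z_s$ be the dimension of the centralizer of the local monodromy in the algebra of all linear operators on $V$. Put
\[
d_s=\tfrac12(z_s-p)\ge0 .
\]

\begin{Thm}\label{thm:fine}
Let $n\ge2$ and $s_0\in S$. Choose a composition series of $V$, and let $A$ be the algebra of those endomorphisms of the representation $V$ which preserve it. Then
\[
m(V)\le m_0+\dim A-\sum_{s\ne s_0}d_s .
\]
\end{Thm}

The equations that we construct have only holomorphic solutions on $\widetilde U$. Hence the results remain true if ``apparent'' is understood in this narrower sense.

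The bound \eqref{main} cannot be obtained by estimating the degree of the Wronskian: it fails when zeros are counted with multiplicities (Example~\ref{ex:mult}). We assemble the equation from its irreducible factors by variation of constants. At each step the extension class is a vector of periods, which depends linearly on an auxiliary section $\psi$, and each zero of $\psi$ is a new singular point. We first find $\psi$ with few zeros by allowing an exponential singularity at $s_0$. Then all the exponentials are replaced by high powers of one linear function, at the price of a single additional point.

\section{Wronskians, bundles and filtrations}

From now on $n\ge2$, a point $s_0\in S$ is fixed, and $S'=S\smallsetminus\{s_0\}$, $X'=X\smallsetminus\{s_0\}$.

\subsection{Generators and orders}\label{sec:orders}
Choose a base point in $U$ and a standard system of loops meeting only at that point. It consists of $2g$ simple loops along the handles and, for each $s\in S'$, a \emph{lasso}: an arc, followed by a small circle around $s$ and by the same arc backwards. These loops freely generate $\Gamma$. Let $\cK\subset X'$ be their union with the closed discs bounded by the circles. The complement $X\smallsetminus\cK$ is connected.

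At each $s\in S$ fix a local coordinate $t$ and a component of the preimage in $\widetilde U$ of a punctured disc. For $s\in S'$ we take the component reached along the lasso. Its stabilizer is generated by an element $\gamma_s$ with $\gamma_st^\alpha=e^{2\pi i\alpha}t^\alpha$.

A function $f$ of moderate growth whose $\gamma_s$-translates span a finite-dimensional space has a convergent expansion $\sum t^\alpha P_\alpha(\log t)$ with polynomials $P_\alpha$. Its \emph{order} $\ord_sf$ is the least $\re\alpha$ that occurs. The order is a $\gamma_s$-invariant valuation. It is not decreased by $t\,d/dt$, nor by termwise integration against $dt/t$.

Orders of sections of line bundles on $X$ are computed in local frames. Let $\Omega$ be the bundle of $1$-forms with logarithmic poles on $S$. It has degree $\chi$ and the frame $dt/t$ at $s$.

\begin{Def}
Let $Q$ be a representation of $\Gamma$ and $\ell$ a line bundle of degree zero on $X$. A \emph{realization} of $Q$ in $\ell$ is an injective equivariant linear map $y$ from $Q$ to the multivalued holomorphic sections of $\ell$ over $U$ which have moderate growth at $S'$. It is \emph{Fuchsian} if the growth is moderate at $s_0$ as well.
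\end{Def}

If $Q$ has rank $r$, the Wronskian $\Wr(y)$ of the image of a basis is a nonzero multivalued section of $\ell^r\otimes\Omega^{\binom r2}$. It transforms by the character $\det Q$. Near $s$ it is computed with the derivation $t\,d/dt$.

\begin{Lem}\label{lem:wr}
Let $y$ be a realization of $Q$ and $v_1,\dots,v_r$ a basis of $Q$.
\begin{enumerate}
\item At any point $s\in S$ of moderate growth, $\ord_s\Wr(y)\ge\sum_a\ord_sy(v_a)$. If the orders $\ord_sy(v_a)$ are pairwise different, then the order of the Wronskian of any subset of the $y(v_a)$ equals the sum of their orders.
\item \textup(Fuchs relation.\textup) If $y$ is Fuchsian, then $\Wr(y)$ has exactly
\[
\binom r2\chi-\sum_{s\in S}\ord_s\Wr(y)
\]
zeros in $U$, counted with multiplicities.
\end{enumerate}
\end{Lem}

\begin{proof}
The inequality follows by expanding the determinant. If the orders are different, they define a $\gamma_s$-invariant complete flag in $Q$. The part of lowest order of each $y(v_a)$ is then an eigenvector of $\gamma_s$, hence a multiple of a single power $t^{\alpha_a}$. The leading coefficient of each Wronskian is therefore a nonzero multiple of a Vandermonde determinant. The second claim is the real part of the residue theorem for the logarithmic derivative of $\Wr(y)$, written in a meromorphic frame.
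\end{proof}

\subsection{The canonical extension}\label{sec:deligne}
Write the action of $\gamma_s$ on $Q$ as $\exp2\pi iR_s$, where the eigenvalues of $R_s$ have real parts in $[0,1)$. The operator $R_s$ is a polynomial in $\gamma_s$. The equivariant linear maps from $Q$ to multivalued holomorphic functions of nonnegative order at $S$ are the sections of a vector bundle $E(Q)$ on $X$, the canonical extension \cite{De}. Near $s$ its sections have the form
\begin{equation}\label{local}
y(v)=a(t)\bigl(t^{R_s}v\bigr),\qquad a\text{ holomorphic with values in }Q^*,
\end{equation}
and $\deg E(Q)=-\sum_{s\in S}\tr R_s$.

Suppose that $a$ is meromorphic and its restriction to a $\gamma_s$-invariant subspace $F$ is $O(t^k)$. If $v\in F$ is a generalized eigenvector of $R_s$ with eigenvalue $\rho$, then \eqref{local} gives
\begin{equation}\label{lower}
\ord_sy(v)\ge k+\re\rho .
\end{equation}

\subsection{Levels and weights}\label{sec:levels}
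Fix a representation $V$ of rank $p$ with a composition series
\[
0=V_0\subset V_1\subset\dots\subset V_\nu=V,\qquad W_i=V_i/V_{i-1},\quad r_i=\dim W_i .
\]
Let $s\in S'$. List the roots $\lambda_1,\lambda_2,\dots$ of the minimal polynomial of $\gamma_s$ on $V$, with repetitions, and put
\[
V^j=\Ker(\gamma_s-\lambda_1)\cdots(\gamma_s-\lambda_j),\qquad V^0=0 .
\]
Every subquotient $Q$ of $V$ inherits a filtration $Q^j$, and $\gamma_s$ acts on $Q^j/Q^{j-1}$ as the scalar $\lambda_j$. On a subrepresentation the filtration consists of the kernels of the same polynomials, so it is preserved by all endomorphisms of that subrepresentation.

Put $e_{sj}(Q)=\dim Q^j/Q^{j-1}$. These numbers are additive along the composition series. For $Q=V$ they are the parts of the partitions conjugate to the Jordan types of $\gamma_s$. Hence $z_s=\sum_je_{sj}(V)^2$, and
\begin{equation}\label{delta}
\delta(V)=\sum_{s\in S'}d_s,\qquad\text{where}\quad
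\delta(Q)=\sum_{s\in S'}\sum_j\binom{e_{sj}(Q)}2 .
\end{equation}

We shall prescribe widely spaced exponents, a device familiar from the work of Bolibrukh \cite{AB}. For each $s\in S'$ take $p$ indices, called \emph{slots}. Attach to each slot $\alpha$ a number $i(\alpha)$ and a \emph{level} $j(\alpha)$, so that each pair $(i,j)$ occurs $e_{sj}(W_i)$ times. The slots of $W_i$ are those with $i(\alpha)=i$, and the slots of $V_i$ are those with $i(\alpha)\le i$.

List the slots by increasing level, and within one level by decreasing $i(\alpha)$. Give the $k$th slot of the list the \emph{weight} $\mu_\alpha=-2^k$. The differences $\mu_\beta-\mu_\alpha$, $\alpha\ne\beta$, are pairwise distinct nonzero integers, and
\begin{equation}\label{weights}
\text{if }i(\alpha)<i(\beta),\text{ then}\qquad \mu_\alpha>\mu_\beta\iff j(\alpha)<j(\beta).
\end{equation}

\begin{Def}
Let $Q$ be $V_i$ or $W_i$. A realization $y$ of $Q$ is \emph{$(T,C)$-adapted} if for each $s\in S'$ there is a basis $\{v_\alpha\}$ of $Q$, indexed by its slots, such that
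\[
v_\alpha\in Q^{j(\alpha)},\qquad |\ord_sy(v_\alpha)-T\mu_\alpha|\le C .
\]
\end{Def}

For dimension reasons, the vectors of level at most $j$ then form a basis of $Q^j$. Below $T$ is a large integer, while $C$ does not depend on $T$.

\section{Irreducible factors}

\subsection{Realizations with prescribed orders}
We need a refinement of Ohtsuki's theorem. Put
\[
m_i=\binom{r_i}2\chi+(r_i-1)(g-1)-\delta(W_i),\qquad i=1,\dots,\nu .
\]

\begin{Prop}\label{prop:irr}
For every positive integer $T$ the factor $W_i$ has a $(T,m_i+1)$-adapted Fuchsian realization, in some line bundle $\ell_i$ of degree zero, whose Wronskian has at most $m_i$ zeros in $U$.
\end{Prop}

Compared with \eqref{m0}, we save $\delta(W_i)$ points by varying flags and $g$ points by varying $\ell_i$. The second saving is the phenomenon behind the theorem of Mukai and Sakai on maximal subbundles \cite{MS}. We use it in the following form.

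Let $E$ be a vector bundle on $X$ with $H^1(E\otimes\ell)=0$ and $H^0(E\otimes\ell)\ne0$ for all $\ell\in\Pic^0X$. The pairs $(\ell,[\sigma])$, $0\ne\sigma\in H^0(E\otimes\ell)$, form a projective bundle $\mathbb P$ over $\Pic^0X$. The tautological section on $\mathbb P\times X$ takes values in $E\otimes\cN$ for a certain line bundle $\cN$. Denote by $\cN_x$ its restriction to $\mathbb P\times\{x\}$.

\begin{Lem}\label{lem:positive}
Any section of $\cN_{s_0}$ over an irreducible closed subvariety of $\mathbb P$ of positive dimension has a zero.
\end{Lem}

\begin{proof}
Otherwise $\cN_{s_0}$ is trivial on the normalization $B$ of some irreducible curve in $\mathbb P$. Then every $\cN_x$ has degree zero on $B$, so $H^0(B,\cN_x)$ is either zero or spanned by a nowhere vanishing section. Hence for each $x$ the subspace $\C\sigma(x)\subset E_x$ is the same for all points $(\ell,[\sigma])$ of $B$.

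All these sections $\sigma$ thus generate the same line subbundle of $E$, and their zero divisors have the same support and degree. This leaves finitely many divisors. But the subbundle and the divisor determine the point of $\mathbb P$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:irr}}
Write $W=W_i$, $r=r_i$. For $s\in S'$ let $k_{s1}>\dots>k_{sr}$ be the numbers $T\mu_\alpha$ for the slots of $W$. Take
\[
E=E(W)\Bigl(Ms_0-\sum_{s\in S'}k_{sr}\,s\Bigr)
\]
with a large integer $M$. In the notation \eqref{local}, impose on a section of $E\otimes\ell$ the following condition at each $s\in S'$.
\begin{itemize}
\item[$(*)$] There is a complete flag $F_1\subset\dots\subset F_r=W$, refining the filtration $W^j$, such that $a|_{F_\alpha}=O(t^{k_{s\alpha}})$ for $\alpha=1,\dots,r$.
\end{itemize}
This condition does not depend on the local frame of $\ell$. All the flags in question are $\gamma_s$-invariant, and they form a projective variety of dimension $\sum_j\binom{e_{sj}(W)}2$.

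For a fixed flag, $(*)$ defines a linear subspace of codimension $\sum_\alpha(k_{s\alpha}-k_{sr})$ in the space of jets of $a$ modulo $t^{k_{s1}+1}$. A generic jet in this subspace determines the flag, since $F_\alpha=\{v:a(v)=O(t^{k_{s\alpha}})\}$. Therefore $(*)$ defines an irreducible closed cone of codimension
\[
\sum_\alpha(k_{s\alpha}-k_{sr})-\sum_j\binom{e_{sj}(W)}2 .
\]
The preimage of a cone under a linear map has codimension at most that of the cone. By the Riemann--Roch theorem, for each $\ell$ the sections satisfying $(*)$ at all $s\in S'$ form a cone of dimension at least
\[
h=rM-\sum_{s\in S}\tr R_s-\sum_{s\in S'}\sum_\alpha k_{s\alpha}+r(1-g)+\delta(W).
\]
For large $M$ we have $h>0$. We obtain a closed subset of $\mathbb P$ of dimension at least $h-1+g$.

Choose an eigenvector $v_0$ of $\gamma_{s_0}$, and consider at $s_0$ the Taylor coefficients of $t^Ma(t)(v_0)$. On the locus where the preceding coefficients vanish, each of them is a section of $\cN_{s_0}$. By Lemma~\ref{lem:positive} we can annihilate the first $h-1+g$ coefficients one after another, lowering the dimension by at most one each time.

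This gives a nonzero section $w$ of some $E\otimes\ell_i$. As $W$ is irreducible, $w$ is injective, so it is a Fuchsian realization. At $s\in S'$ choose a basis $v_\alpha\in F_\alpha$ of generalized eigenvectors of $R_s$. At $s_0$ choose a basis of generalized eigenvectors which contains $v_0$. The lower bounds \eqref{lower} for all these vectors add up to
\[
\sum_{s\in S}\tr R_s+\sum_{s\in S'}\sum_\alpha k_{s\alpha}-rM+(h-1+g)=\binom r2\chi-m_i .
\]
By Lemma~\ref{lem:wr}, the number of zeros of $\Wr(w)$ in $U$, plus the total excess of the orders over their lower bounds, is at most $m_i$. In particular $0\le\ord_sw(v_\alpha)-k_{s\alpha}\le m_i+1$, so $w$ is adapted.\qed

\section{Extensions and periods}

In this section $i\ge2$ is fixed, and
\[
V'=V_{i-1},\quad q=\dim V',\qquad W=W_i,\quad r=r_i,\qquad \cH=\Hom_\C(W,V').
\]

\subsection{Admissible extension classes}
Identify $V_i$ with $V'\oplus W$ as a vector space. The action takes the form
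\begin{equation}\label{action}
\gamma(v',\bar v)=\bigl(\gamma v'+\kappa(\gamma)\gamma\bar v,\ \gamma\bar v\bigr)
\end{equation}
with a cocycle $\kappa\colon\Gamma\to\cH$. Let $\xi\in H^1(\Gamma,\cH)$ be its class. For $s\in S'$ put
\[
\fn_s=\{f\in\cH: f(W^j)\subset (V')^{j-1}\text{ for all }j\},\qquad \fm_s=\fn_s+(\gamma_s-1)\cH .
\]
The subspace $\fn_s$ is $\gamma_s$-invariant.

\begin{Def}
A class in $H^1(\Gamma,\cH)$ is \emph{admissible} if its cocycles send $\gamma_s$ into $\fm_s$ for every $s\in S'$. The space of admissible classes is denoted by $\cE$.
\end{Def}

Let $A_k$ be the algebra of endomorphisms of the representation $V_k$ which preserve $V_1,\dots,V_{k-1}$. Thus $A_1=\C$ and $A_\nu=A$. The algebra $A'=A_{i-1}$ acts on $H^1(\Gamma,\cH)$.

\begin{Lem}\label{lem:orbit}
The subspace $A'\xi$ lies in $\cE$, and its codimension $c_i$ in $\cE$ satisfies
\begin{equation}\label{ci}
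c_i\le qr\chi-\bigl(\delta(V_i)-\delta(V')-\delta(W)\bigr)+\dim A_i-\dim A'-1 .
\end{equation}
There is a finite, possibly empty, set of hyperplanes $\Pi\subset A'\xi$ such that every element of $A'\xi$ outside them equals $\theta\xi$ for an invertible $\theta\in A'$.
\end{Lem}

\begin{proof}
Given $s\in S'$, choose a linear splitting $\sigma\colon W\to V_i$ with $\sigma(W^j)\subset V_i^j$ for all $j$. For $\bar v\in W^j$ we have
\[
\gamma_s\sigma\bar v-\sigma\gamma_s\bar v=(\gamma_s-\lambda_j)\sigma\bar v-\sigma(\gamma_s-\lambda_j)\bar v\in (V')^{j-1}.
\]
So $\xi$ is admissible. Since $A'$ preserves the filtrations of $V'$, we get $A'\xi\subset\cE$.

The codimension of $\fm_s$ equals the dimension of the space of $\gamma_s$-invariants in $\cH/\fn_s$. Every filtration preserving map gives such an invariant. So this codimension is at least $\sum_je_{sj}(V')e_{sj}(W)$, and the sum of these numbers over $S'$ is $\delta(V_i)-\delta(V')-\delta(W)$.

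A cocycle takes arbitrary values on the $\chi+1$ free generators. The coboundaries form a space of dimension $qr-b$, where $b=\dim\Hom_\Gamma(W,V')$. Hence
\[
\dim\cE\le qr\chi+b-\bigl(\delta(V_i)-\delta(V')-\delta(W)\bigr).
\]
A pair $(\theta,\lambda)\in A'\times\C$ comes from an element of $A_i$ if and only if $\theta\xi=\lambda\xi$, and this element is unique up to $\Hom_\Gamma(W,V')$. Thus $\dim A_i=b+\dim A'+1-\dim A'\xi$, which gives \eqref{ci}.

By Schur's lemma, $\theta\in A'$ acts on each $W_k$, $k<i$, as a scalar $\pi_k(\theta)$. It is invertible when all these scalars are nonzero. A fibre of the map $\theta\mapsto\theta\xi$ is an affine space, so it contains an invertible element unless some $\pi_k$ vanishes on it identically. In that case $\pi_k$ descends to a nonzero functional on $A'\xi$. The hyperplanes $\Pi$ are the kernels of these functionals.
\end{proof}

\subsection{Variation of constants}\label{sec:variation}
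Let $y$ and $w$ be $(T,C)$-adapted realizations of $V'$ in $\ell_1$ and of $W$ in $\ell_i$. For the rest of this section assume that
\begin{equation}\label{const}
T>2C_+,\qquad\text{where}\quad C_+=(p+1)C+c_i+g+1 .
\end{equation}
Choose a basis $v_1,\dots,v_q$ of $V'$, write $y_a=y(v_a)$, and put
\[
\hat y=\sum_a\hat y_av_a,\qquad \hat y_a=(-1)^{q-a}\Wr(y_1,\dots,y_{a-1},y_{a+1},\dots,y_q),
\]
the empty Wronskian being $1$. A change of basis multiplies $\hat y$ by a nonzero constant. Under the simultaneous action on functions and on $V'$ we have $\gamma\hat y=\det(\gamma|V')\,\hat y$.

Define a line bundle $\cL$ on $X$ as follows. Its sections $\psi$ are the multivalued holomorphic sections of $\ell_1^{1-q}\otimes\ell_i^{-1}\otimes\Omega^{1-\binom{q-1}2}$ such that
\[
\gamma\psi=\det(\gamma|V')^{-1}\psi,\qquad \ord_s\psi\ge-T\sum_{i(\alpha)<i}\mu_\alpha\quad(s\in S').
\]
At $s_0$ we impose a lower bound on the order chosen so that
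\[
\deg\cL=c_i+g .
\]
For given $\ell_1,\ell_i$ and $T$, this bundle does not depend on $y$.

For a holomorphic section $\psi$ of $\cL$ over $X'$, the product
\[
\Phi=\psi\,\hat y\otimes w
\]
is a $\Gamma$-invariant holomorphic $1$-form on $\widetilde U$ with values in $\cH$. If $F$ is a primitive of $\Phi$, then $\gamma\mapsto\gamma F-F$ is a cocycle. Its class is denoted by $\Lambda(\psi)$, and $\Lambda$ is called the \emph{period map}.

Let $\psi$ vanish to order $k\ge0$ at $s\in S'$ as a section of $\cL$. In adapted bases the entries of $\Phi$ are $\Phi_{\alpha\beta}=\psi\hat y_\alpha w_\beta$, up to a common constant. By Lemma~\ref{lem:wr},
\begin{equation}\label{entries}
\bigl|\ord_s\Phi_{\alpha\beta}-k-T(\mu_\beta-\mu_\alpha)\bigr|\le qC+1<T/2 .
\end{equation}
Hence the entries have pairwise different orders, and in particular are linearly independent. By \eqref{weights}, the entries outside $\fn_s$ have positive order. If $k=0$, the entries in $\fn_s$ have negative order.

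\begin{Lem}\label{lem:glue}
Let $\psi\ne0$, and suppose that $\gamma F-F=\theta\kappa(\gamma)$ for all $\gamma$, with an invertible $\theta\in A'$. Then
\begin{equation}\label{glue}
y_+(v',\bar v)=y(\theta v'+F\bar v),
\end{equation}
where $y$ is extended linearly over functions, is a realization of $V_i$ in $\ell_1$. Up to a nonzero constant,
\begin{equation}\label{product}
\Wr(y_+)=\psi^r\,\Wr(y)^{r+1}\,\Wr(w).
\end{equation}
If $\psi$ vanishes to order at most $c_i+g$ at each point of $S'$, then $y_+$ is $(T,C_+)$-adapted. If $y,w$ are Fuchsian and $\psi$ is meromorphic at $s_0$, then $y_+$ is Fuchsian.
\end{Lem}

\begin{proof}
Equivariance follows from \eqref{action}. Integration preserves moderate growth. In a local coordinate, let $L$ be the monic operator of order $q$ annihilating $y(V')$. The sum $\sum_ay_a^{(k)}\hat y_a$ is zero for $k<q-1$ and equals $\Wr(y)$ for $k=q-1$. Therefore
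\[
L\,y(F\bar v)=\psi\Wr(y)\,w(\bar v).
\]
The identity $\Wr(y_1,\dots,y_q,f_1,\dots,f_r)=\Wr(y)\Wr(Lf_1,\dots,Lf_r)$ now gives \eqref{product}. In particular $y_+$ is injective.

Fix $s\in S'$ and adapted bases $\{v_\alpha\}$ of $V'$ and $\{\bar v_\beta\}$ of $W$. The termwise primitive $F^s$ of $\Phi$ at $s$ differs from $F$ by a constant. So each $\bar v_\beta$ has a lift $u_\beta\in V_i$ with $y_+(u_\beta)=\sum_\alpha y_\alpha F^s_{\alpha\beta}$. Since $\ord_s(y_\alpha\hat y_\alpha)=\ord_s\Wr(y)$, we get
\[
\ord_sy_+(u_\beta)\ge\rho_\beta,\qquad\text{where}\quad\rho_\beta=\ord_s\bigl(\psi\Wr(y)w_\beta\bigr).
\]
By \eqref{product}, $\ord_s\Wr(y_+)=\sum\ord_sy_\alpha+\sum\rho_\beta$. Lemma~\ref{lem:wr} then forces $\ord_sy_+(u_\beta)=\rho_\beta$ for all $\beta$. Moreover $|\rho_\beta-T\mu_\beta|\le C_+$. Thus the basis $\{\theta^{-1}v_\alpha,u_\beta\}$ has the required orders. By \eqref{const} they are distinct and are arranged as the weights.

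It remains to show, by induction on $j=j(\beta)$, that $u_\beta\in V_i^j$. The vector $(\gamma_s-\lambda_j)u_\beta$ has order at least $\rho_\beta$. Hence it is a combination of basis vectors of weight at least $\mu_\beta$. By \eqref{weights}, these either have level less than $j$, or are vectors $u_{\beta'}$ of level $j$. The latter do not occur, because $(\gamma_s-\lambda_j)\bar v_\beta\in W^{j-1}$. So $(\gamma_s-\lambda_j)u_\beta\in V_i^{j-1}$, that is, $u_\beta\in V_i^j$.
\end{proof}

\subsection{Image of the period map}
We use Bishop's form of Mergelyan's theorem \cite{Bi}. Suppose that the complement of a compact set in an open Riemann surface has no relatively compact components. Then every function continuous on this set and holomorphic in its interior is a uniform limit of functions holomorphic on the whole surface. This applies to $\cK\subset X'$, and also to sections of $\cL$, which is holomorphically trivial over $X'$.

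\begin{Lem}\label{lem:periods}
The image of the period map is $\cE$.
\end{Lem}

\begin{proof}
At $s\in S'$ the termwise primitive $F^s$ tends to zero modulo $\fn_s$, by \eqref{entries}. So the constant $\gamma_sF^s-F^s$ lies in $\fn_s$, and $\Lambda(\psi)$ is admissible.

For the converse, normalize $F$ to vanish at the base point $x_0\in\widetilde U$. Then
\begin{equation}\label{period}
\gamma F-F=-\int_{x_0}^{\gamma x_0}\Phi .
\end{equation}
The values of this cocycle on the free generators depend continuously on $\psi|_{\cK}$ and lie in a finite-dimensional space. By Bishop's theorem, the same cocycles arise if we allow all $\psi$ continuous on $\cK$ and holomorphic in its interior. Such $\psi$ can be supported on a single loop (with its disc), so each generator can be treated separately.

Let $I$ be a lift of a small arc of $\cK$ away from the discs and the base point. For $\psi$ supported on this arc, $\int_I\Phi$ runs over all of $\cH$. Indeed, a functional vanishing on these integrals would give a linear relation between the entries of $\hat y\otimes w$ on $I$, hence everywhere. So on a handle loop we get any value in $\cH$. A lasso passes its arc twice and contributes $(1-\gamma_s)\int_I\Phi$. So on $\gamma_s$ we get any value in $(\gamma_s-1)\cH$.

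Let $\eta\in\cH^*$ vanish on all values obtained from the lasso at $s$. By the above, $\eta$ is $\gamma_s$-invariant. Then $\eta(\Phi)$ is a single-valued meromorphic form near $s$, and its residue vanishes for every $\psi$ holomorphic on the disc. Hence this form is holomorphic when $\psi$ is a local frame of $\cL$. As the entries of $\Phi$ have different orders, $\eta$ involves none of the entries of negative order. So $\eta$ vanishes on $\fn_s$, and every value in $\fm_s$ is obtained.
\end{proof}

\section{Proofs of the upper bounds}

\subsection{Exponential multipliers}
By Lemma~\ref{lem:periods}, the condition $\Lambda(\psi)\in A'\xi$ consists of $c_i$ independent linear equations. The bundle $\cL$ has at least $c_i+1$ independent global sections, so there is a nonzero solution. Its class, however, may lie on one of the hyperplanes $\Pi$, and may even be zero. To exclude this we deform $\cL$.

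Choose near $s_0$ a coordinate $z$ with a simple pole at $s_0$, such that $D=\{|z|\ge1\}$ is a closed disc inside the coordinate neighborhood and disjoint from $\cK$. Write $L^2=L^2_+\oplus L^2_-$ for the decomposition of functions on $|z|=1$ into nonnegative and negative powers of $z$. A frame of $\cL(s_0)$ near $D$ identifies $L^2_-$ with the Hardy space of sections of $\cL$ over $D$. Let $\cB\subset L^2$ be the Hardy space of sections of $\cL$ over $X\smallsetminus D$.

Formula \eqref{period} and the first paragraph of the proof of Lemma~\ref{lem:periods} apply to these sections too. Thus $\Lambda$ is a bounded surjection $\cB\to\cE$.

For an entire function $u(z)$ without zeros in $|z|\le1$ put
\[
P_u\colon\cB\to L^2_+,\qquad P_u\psi=(\psi/u)_+ .
\]
Regluing $\cL$ along the circle by means of $u$ gives a line bundle $\cL_u$ of the same degree $c_i+g$. The operator $P_u$ is Fredholm, with kernel $H^0(\cL_u)$ and cokernel $H^1(\cL_u)$, see \cite[\S6]{SW}. So its index is $c_i+1$.

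A nonzero $\psi\in\Ker P_u$ extends holomorphically to $X'$, and $\psi/u$ is holomorphic on $D$. Apart from the zeros of $u$, it has at most $c_i+g$ zeros, counted with multiplicities.

The next fact is due to Segal and Wilson \cite[\S8]{SW}. We include a short proof.

\begin{Lem}\label{lem:sw}
Let $Z\subset\cB$ be a closed subspace of codimension $c_i+1$. For all $\tau\in\C$ outside a discrete set, $P_{\exp\tau z}\colon Z\to L^2_+$ is bijective.
\end{Lem}

\begin{proof}
This is a holomorphic family of Fredholm operators of index zero, so it suffices to find one good $\tau$. Suppose there is none. On a small disc where the dimension of the kernel is minimal, there is a holomorphic family of kernel vectors
\[
\psi_\tau=e^{\tau z}\bigl(a(\tau)z^{-k}+\text{lower powers of }z\bigr)\in Z,\qquad k\ge1,\quad a\not\equiv0 .
\]
Its derivatives $\partial_\tau^m\psi_\tau=e^{\tau z}(a(\tau)z^{m-k}+\cdots)$ also lie in $Z$. Where $a(\tau)\ne0$, the image of $Z$ therefore contains all polynomials. Being closed, it is all of $L^2_+$. The index is zero, so the operator is bijective, a contradiction.
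\end{proof}

\subsection{Proof of Theorem~\ref{thm:fine}}
Put $C_1=1+\max_{1\le i\le\nu} m_i$ and $C_i=(p+1)C_{i-1}+c_i+g+1$. These numbers do not depend on $T$. Fix an integer $T>2C_\nu$, and then realizations $w_i$ of the factors $W_i$ in bundles $\ell_i$, as in Proposition~\ref{prop:irr}.

Let $N$ run over the sufficiently large factorials, and let $a_N\in U$ be the point $z=-N$. By induction on $i$ we construct realizations $y_N$ and $y_\infty$ of $V_i$ in $\ell_1$ with the following properties.
\begin{itemize}
\item[(a)] All of them are $(T,C_i)$-adapted, and $y_N\to y_\infty$ locally uniformly on $\widetilde U$.
\item[(b)] For finite $N$ the realization $y_N$ is Fuchsian, and $\Wr(y_N)$ vanishes at no more than
\[
\sum_{k=1}^im_k+\sum_{k=2}^i(c_k+g)
\]
points of $U\smallsetminus\{a_N\}$.
\end{itemize}

For $i=1$ take $y_N=y_\infty=w_1$. Suppose that the realizations of $V'=V_{i-1}$ are constructed. Together with $w_i$ they define period maps $\Lambda_N,\Lambda_\infty\colon\cB\to\cE$. By (a) and \eqref{period}, $\Lambda_N\to\Lambda_\infty$ in norm.

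The space $\cB_0=\Lambda_\infty^{-1}(A'\xi)$ has codimension $c_i$ in $\cB$. Apply Lemma~\ref{lem:sw} to the spaces $\Lambda_\infty^{-1}(\Pi)$ for all the hyperplanes $\Pi$ of Lemma~\ref{lem:orbit}. If there are none, apply it to any one closed hyperplane of $\cB_0$. Choose a positive rational $\tau$ which is good for all these spaces, and put
\[
u_\infty=e^{\tau z},\qquad u_N=(1+z/N)^{\tau N}.
\]
For large factorials $N$ the function $u_N$ is a polynomial vanishing only at $a_N$, and $u_N\to u_\infty$ locally uniformly.

Consider the operators
\[
\cB\to L^2_+\oplus(\cE/A'\xi),\qquad \psi\mapsto\bigl(P_{u_N}\psi,\ \Lambda_N(\psi)\bmod A'\xi\bigr).
\]
By the choice of $\tau$, for $N=\infty$ this operator is surjective and has a one-dimensional kernel. The kernel is spanned by a section $\psi_\infty$ whose class lies on no $\Pi$. So $\Lambda_\infty(\psi_\infty)=\theta_\infty\xi$ with an invertible $\theta_\infty\in A'$.

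The operators converge in norm. Hence for large $N$ their kernels are spanned by sections $\psi_N\to\psi_\infty$. The convergence is locally uniform on $X'$ off the circle $|z|=1$, and then on all of $X'$ by the maximum principle.

The classes $\Lambda_N(\psi_N)$ lie in $A'\xi$ and tend to $\theta_\infty\xi$. We can thus write $\Lambda_N(\psi_N)=\theta_N\xi$ with $\theta_N\to\theta_\infty$, and $\theta_N$ is invertible for large $N$. The cocycles \eqref{period} differ from $\theta_N\kappa$ by a convergent sequence of coboundaries. Adding a convergent sequence of constants, we get primitives $F_N\to F_\infty$ with $\gamma F_N-F_N=\theta_N\kappa(\gamma)$.

Formula \eqref{glue} now gives realizations of $V_i$, which satisfy (a) by Lemma~\ref{lem:glue}. For finite $N$ the section $\psi_N$ is meromorphic at $s_0$ and has at most $c_i+g$ zeros other than $a_N$. So (b) follows from \eqref{product}, and the induction is complete.

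Take $i=\nu$ and one finite $N$. Multiply $y_N$ by a nonzero section of $\ell_1^{-1}(gs_0)$, which exists by the Riemann--Roch theorem and has $g$ zeros. This gives a Fuchsian realization of $V$ by functions. Hence
\[
m(V)\le1+\nu g+\sum_{i=1}^\nu m_i+\sum_{i=2}^\nu c_i .
\]
Substitute \eqref{ci} and the values of $m_i$. The sums telescope, and the right hand side is at most
\[
1+\nu g+\binom p2\chi+(p-\nu)(g-1)-\delta(V)+\dim A-\nu=m_0+\dim A-\delta(V).
\]
By \eqref{delta}, this is the required bound.\qed

\subsection{Commutative monodromy}
One case needs a separate argument.

\begin{Prop}\label{prop:comm}
Suppose that some monodromy operator $G$ has exactly one Jordan block for each eigenvalue, and that all monodromy operators are polynomials in $G$. Then \eqref{main} holds.
\end{Prop}

\begin{proof}
Each Jordan block $Q$ of $G$ is a subrepresentation. It is a free module of rank one over $B=\C[\varepsilon]/(\varepsilon^k)$, where $k=\dim Q$ and $\varepsilon$ is the nilpotent part of $G$. By \eqref{local}, $E=E(Q)$ is locally free of rank one over $\cO_X\otimes B$. The line bundle $E/\varepsilon E$ is the canonical extension for the eigenline of $G$ in $Q$, and reduction modulo $\varepsilon$ is restriction to this line. Choose an integer $M$ so that $(E/\varepsilon E)(Ms_0)$ has degree $g$. Then $\deg E(Ms_0)=kg$.

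For large $b$ the line bundle $(E/\varepsilon E)((M+b)s_0)$ has no higher cohomology. The filtration by powers of $\varepsilon$ then shows that $H^0(E((M+b)s_0))$ is a free $B$-module of rank $b+1$, whose reduction modulo $\varepsilon$ is the space of sections of this line bundle. The space $H^0(E(Ms_0))$ is thus the kernel of a map $B^{b+1}\to B^b$, given by the principal part at $s_0$. By the Smith normal form, this kernel contains a vector not divisible by $\varepsilon$. So $E(Ms_0)$ has a section which is nonzero on the eigenline.

The sum of these sections over all blocks is an equivariant map on $V$ which kills no eigenvector of $G$. It is therefore injective. By \eqref{lower} and Lemma~\ref{lem:wr}, its Wronskian has at most $\binom p2\chi+\sum_Q\deg E(Ms_0)=\binom p2\chi+pg$ zeros in $U$.
\end{proof}

\subsection{The upper bound in Theorem~\ref{thm:main}}
Since $n\ge3$, there are two different points $s_1,s_2\in S'$. For any composition series the algebra $A$ commutes with both local monodromies, so
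\[
\dim A\le\tfrac12(z_{s_1}+z_{s_2})=p+d_{s_1}+d_{s_2}.
\]
If this inequality is strict for some series, Theorem~\ref{thm:fine} gives $m(V)\le m_0+p-1$, which is \eqref{main}.

Otherwise, for every series, $A$ is the full centralizer of the operator $G=\gamma_{s_1}$. Then all monodromy operators commute with this centralizer, so they are polynomials in $G$. In particular, each Jordan block of $G$ is a subrepresentation.

Suppose that two blocks have the same eigenvalue. The centralizer then contains a nonzero map from the first block to the second. This map does not preserve a composition series passing through the first block, a contradiction. So Proposition~\ref{prop:comm} applies.\qed

\section{Sharpness}

\subsection{Diagonal monodromy}
The following statement completes the proof of Theorem~\ref{thm:main}. It allows poles and arbitrary exponents at the apparent singularities.

\begin{Prop}
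For any $X$, any $S$ with $n\ge2$ and any $p$, there is a direct sum $V$ of $p$ characters with $m(V)\ge\binom p2\chi+pg$.
\end{Prop}

\begin{proof}
The bundle $\Omega$ has degree at least $2g$, so it has no base points. For generic $\omega_1,\dots,\omega_p\in H^0(X,\Omega)$ the differences $\omega_j-\omega_i$, $i<j$, therefore have altogether $\binom p2\chi$ distinct zeros, all in $U$. Let $\Sigma$ be the set of these zeros.

Choose classes $\ell_1,\dots,\ell_p\in\Pic^0X$ which cannot be represented simultaneously by divisors supported on $S\cup\Sigma$ and on fewer than $pg$ other points. For $g=0$ there is nothing to choose. For $g>0$ the excluded tuples lie in countably many holomorphic images of $X^{pg-1}$, and these do not cover the $pg$-dimensional torus $(\Pic^0X)^p$.

Let $\rho_i$ be the unitary character of $\pi_1(X)$ corresponding to $\ell_i$. Thus a multivalued meromorphic function $R_i$ on $X$ with the multipliers $\rho_i$ has its divisor in the class $\ell_i$. For $\lambda\in\C$ consider the functions
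\begin{equation}\label{diag}
y_i=R_i\exp\Bigl(\lambda\int\omega_i\Bigr),\qquad i=1,\dots,p.
\end{equation}
Their monodromy $V_\lambda$ is a direct sum of characters and does not depend on the choice of the $R_i$. Every Fuchsian equation with the monodromy $V_\lambda$ has a basis of solutions of the form \eqref{diag}.

Let $B_d$ be the set of those $\lambda$ for which there is such an equation with fewer than $\binom p2\chi+pg$ singular points in $U$, each $R_i$ having at most $d$ poles counted with multiplicities. The $R_i$ are rational sections of fixed line bundles with algebraic connections. With at most $d$ poles they form an algebraic family, and the equation depends algebraically on them and on $\lambda$. By Chevalley's theorem, $B_d\subset\C$ is constructible. We show that it is bounded, hence finite. Any $\lambda$ outside $\bigcup_dB_d$ then gives the required representation.

Suppose that $\lambda\to\infty$ along a sequence in $B_d$. Passing to a subsequence, we may assume that the zeros and poles of the $R_i$ converge. We may also assume that the sets of apparent singular points converge to a set $\Sigma'\subset X$ with fewer than $\binom p2\chi+pg$ elements. After normalization, $R_i$ converges off a finite set to a nonzero meromorphic function $R_i^0$ with the same multipliers.

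Let $x\in U\smallsetminus\Sigma'$. On a small disc around $x$ the equations are eventually nonsingular. So the $R_i$ are holomorphic there, and they converge uniformly by the maximum principle. On this disc
\[
\lambda^{-\binom p2}\exp\Bigl(-\lambda\sum_i\int\omega_i\Bigr)\Wr(y_1,\dots,y_p)\longrightarrow\prod_iR_i^0\prod_{i<j}(\omega_j-\omega_i).
\]
The left hand side has no zeros, and the limit is not identically zero. By Hurwitz's theorem, the limit does not vanish at $x$.

Consequently $\Sigma\subset\Sigma'$, and the divisors of all $R_i^0$ are supported on $S\cup\Sigma'$. The set $\Sigma'\smallsetminus\Sigma$ has fewer than $pg$ points. This is impossible for $g=0$, and contradicts the choice of the $\ell_i$ for $g>0$.
\end{proof}

\subsection{Concluding remarks}
Multiple zeros of the Wronskian cannot be avoided in Theorem~\ref{thm:main}.

\begin{Ex}\label{ex:mult}
Let $g=0$, and let $n\ge6$ be even. Take a second order equation $y''+by=0$ for sections of $\cO(1)$, singular only on $S\subset\C$, with the exponents $\frac12,\frac12$ at each point. Divide its solutions by $\prod(x-s)^{1/2}$. We obtain multivalued sections of $\cO(-\chi/2)$ which span a representation $W$ with nontrivial unipotent local monodromies. It is irreducible, since an invariant line would give a section of a negative bundle. Moreover $E(W)=\cO(\chi/2)\oplus\cO(-\chi/2)$.

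Let $0\to\C\to V\to W\to0$ be the extension with a generic class $\xi$ in the $2\chi$-dimensional space $H^1(\Gamma,W^*)$. Each local monodromy of $V$ is a single Jordan block. Let $y$ be a Fuchsian realization of $V$, and let $R$ be the rational function corresponding to the invariant vector. The order filtration at $s$ is $\gamma_s$-invariant, so $\ord_sR$ is the largest of the three exponents. Their sum is $\ord_s\Wr(y)$.

Since $\sum_s\ord_sR\le0$, the Wronskian has at least $3\chi$ zeros in $U$, counted with multiplicities. Equality would force $R$ to have no zeros in $U$, and the three exponents to coincide at each $s$. Then $\xi$ would be the period class of the section $d(y/R)$ of $E(W)\otimes\Omega$. But these classes form a space of dimension at most
\[
h^0(E(W)\otimes\Omega)-h^0(E(W))=(2\chi+2)-(\chi/2+1)<2\chi .
\]
So for generic $\xi$ the Wronskian always has more than $3\chi$ zeros with multiplicities, although $m(V)\le3\chi$.
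\end{Ex}

Two questions are left open. We have not determined the maximum of $m(V)$ for $g>0$ and $n\le2$. Nor do we know whether the bound $m_0+1$, given by Theorem~\ref{thm:fine} for representations with only scalar endomorphisms, can always be lowered to $m_0$.

\end{document}
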